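# Lifting invariant measures through a morphism by counting words

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bédaride, Hilion and Lustig proved that the measure transfer induced by a non-erasing morphism σ maps the invariant measures of any subshift X onto those of its image σ(X). Their proof rests on their classification of invariant measures by vector towers. We give a direct proof from one counting identity and one average. The vector tower theorem for S-adic subshifts, and its bijective form for recognizable sequences, then follow as consequences. We also find the exact growth condition under which their minimal zero-entropy examples have infinitely many ergodic measures.

## 1. Introduction

Alphabets are finite, and morphisms are non-erasing. For a subshift $X$, let $\mathcal M(X)$ be the cone of finite shift-invariant Borel measures on $X$. A morphism $\sigma:A^*\to B^*$ determines an image subshift $\sigma(X)$ and a *measure transfer* $\sigma_*$, written $\sigma^{\mathcal M}$ in [1]. Both are defined in Section 2. We reprove the following theorem of Bédaride, Hilion and Lustig [1, Theorem 1.2].

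**Theorem 1.** *For every non-erasing morphism $\sigma:A^*\to B^*$ and every subshift $X\subseteq A^{\mathbb Z}$,*
$$\sigma_*\big(\mathcal M(X)\big)=\mathcal M\big(\sigma(X)\big).$$

### Previous proofs

The only proof I know in the literature is that of [1]. It has three ingredients.

1. Every subshift has an everywhere growing S-adic development.
2. Every invariant measure comes from a vector tower over such a development. This is the main theorem of [3], proved there over six sections in the more general setting of graph towers.
3. The transfer corresponds to prolonging a vector tower by one level [1, Proposition 4.3].

A shorter proof can be assembled from standard ergodic theory. One builds the Kakutani tower over $X$ with height $|\sigma(x_1)|$ and shows that $\sigma(X)$ is a factor of it. One then lifts the measure through the factor map, using Hahn–Banach, the Riesz theorem and averaging. Finally one induces on the base and identifies the transfer of the induced measure. The difficulty in this route lies in the lifting theorem, which for subshifts amounts to the letter-to-letter case of Theorem 1.

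### What is new

Our proof uses no S-adic development, auxiliary dynamical system, lifting theorem or ergodic theorem. It writes the lift down. Given $\nu\in\mathcal M(\sigma(X))$, choose for each word $v$ of $\sigma(X)$ a shortest word $\hat v$ of $X$ whose image contains $v$. Then every limit point of
$$z\longmapsto \frac1n\sum_{|v|=n}\nu([v])\,|\hat v|_z$$
is a preimage of $\nu$. Here $|u|_z$ is the number of occurrences of $z$ in $u$. The only outside facts needed are diagonal extraction and the description of measures by their cylinder values. The whole proof, including the fact that the transfer is well defined, is in Section 2.

The remaining sections derive the other two theorems of [1].

* Section 3 reverses the logic of [1]. It deduces ingredient 2 from Theorem 1, together with the bijection theorem [1, Theorem 1.4].
* Section 4 reproves [1, Theorem 7.4] and replaces its hypothesis "sufficiently fast growing" by a necessary and sufficient condition. This condition appears to be new.

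No result of [1], [2] or [3] is used.

### Credit for ideas

Averaging and passing to a limit is the Krylov–Bogolyubov method (see [7, Chapter 6]). Such a step is to be expected, since Theorem 1 with $|B|=1$ says that every subshift carries a non-zero invariant measure. Our "covers" are the "essential occurrences" of [2]. Bousch [4] had earlier constructed the action of a morphism on invariant measures of full shifts, by way of quasimorphisms of the free monoid. The monotone limit in Section 3 comes from [3], and vector towers have an earlier analogue for Bratteli diagrams [5].

## 2. Proof of Theorem 1

### Definitions

Let $T$ be the shift and $A^+$ the set of non-empty words over $A$. Let $L(X)\subseteq A^+$ be the set of words occurring in points of $X$, and $L_n(X)$ the set of those of length $n$. For $x\in A^{\mathbb Z}$, let $\sigma^{\mathbb Z}x$ be the concatenation of the words $\sigma(x_i)$, with $\sigma(x_1)$ starting at coordinate 1. The image subshift is
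$$\sigma(X)=\{T^k\sigma^{\mathbb Z}x:\ x\in X,\ 0\le k<|\sigma(x_1)|\}.$$
Its words are the factors of the words $\sigma(u)$ with $u\in L(X)$.

We identify an invariant measure $\mu$ with the function $\mu(z)=\mu([z])$ on $A^+$, where $[z]=\{x:x_1\cdots x_{|z|}=z\}$. By Kolmogorov's extension theorem, the invariant measures are exactly the functions $\mu:A^+\to[0,\infty)$ satisfying
$$\mu(z)=\sum_{a\in A}\mu(za)=\sum_{a\in A}\mu(az)\qquad(z\in A^+).\tag{1}$$
Such a measure lies in $\mathcal M(X)$ if and only if it vanishes outside $L(X)$. Limits and inequalities between functions on words are always pointwise.

A *cover* of $w\in B^+$ is a pair $(z,k)$, with $z\in A^+$, such that $w$ occurs in $\sigma(z)$ after exactly $k$ letters and this occurrence meets the image of every letter of $z$. This forces $|z|\le|w|$, so $w$ has finitely many covers. For **any** function $f:A^+\to\mathbb R$, put
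$$(\sigma_*f)(w)=\sum_{(z,k)\text{ a cover of }w}f(z).\tag{2}$$
The sum is finite, so $\sigma_*$ is linear and commutes with limits.

On invariant measures, (2) is the definition of the transfer in [1, §3.1]. There each letter $a$ is subdivided into $|\sigma(a)|$ new letters. The sum runs over the factors of subdivided words that spell $w$, and each factor contributes the measure of the shortest word $z$ whose subdivision contains it. Such a factor is the same thing as a cover $(z,k)$.

### Counting functions

We allow arbitrary $f$ in (2) in order to apply $\sigma_*$ to the *counting functions* $c_u(z)=|u|_z$. They satisfy the exact identity
$$\sigma_*c_u=c_{\sigma(u)}.\tag{3}$$
Indeed, an occurrence of $w$ in $\sigma(u)$ is specified by the run of letters of $u$ whose images it meets, together with its offset in the image of that run.

**Lemma A.**

(i) *Let $f_n$ be finite non-negative combinations of counting functions, with sum of coefficients $\varepsilon_n\to0$. If $f_n\to f$, then $f$ is an invariant measure.*

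(ii) *Every invariant measure $\nu$ satisfies $\displaystyle \nu=\lim_{n\to\infty}\frac1n\sum_{|v|=n}\nu(v)\,c_v$.*

*Proof.* (i) At most one occurrence of $z$ in $u$ is not followed by a letter, and at most one is not preceded by a letter. So $f_n$ satisfies (1) up to an error of at most $\varepsilon_n$.

(ii) Let $n\ge|w|$. By invariance, each of the $n-|w|+1$ possible positions of $w$ contributes $\nu(w)$ to $\sum_{|v|=n}\nu(v)|v|_w$. ∎

### The proof

Put $Y=\sigma(X)$ and $K=\max_a|\sigma(a)|$, and let $\nu\in\mathcal M(Y)$. For $v\in L(Y)$, choose a shortest $\hat v\in L(X)$ whose image contains $v$. By minimality, this occurrence of $v$ meets the image of every letter of $\hat v$. Hence $|\hat v|\le|v|$, and $\sigma(\hat v)$ is $v$ with at most $2K$ letters added at its ends. Each added letter creates at most one new occurrence of a given word, so
$$0\le c_{\sigma(\hat v)}-c_v\le 2K.\tag{4}$$

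Set
$$f_n=\frac1n\sum_{v\in L_n(Y)}\nu(v)\,c_{\hat v}.$$
Since $|\hat v|\le n$, we have $0\le f_n\le\nu(Y)$, so a subsequence converges to some function $\mu$. The coefficients of $f_n$ sum to $\nu(Y)/n$, and $f_n$ vanishes outside $L(X)$. Thus $\mu\in\mathcal M(X)$ by Lemma A(i). By (3) and (4),
$$0\le\ \sigma_*f_n-\frac1n\sum_{v\in L_n(Y)}\nu(v)\,c_v\ \le\frac{2K\,\nu(Y)}n .$$
Passing to the limit along the subsequence and using Lemma A(ii) gives $\sigma_*\mu=\nu$.

For the other inclusion, let $\mu\in\mathcal M(X)$. Lemma A(ii) and (3) give
$$\sigma_*\mu=\lim_n\frac1n\sum_{u\in L_n(X)}\mu(u)\,c_{\sigma(u)}.$$
This function vanishes outside $L(Y)$, and it is an invariant measure by Lemma A(i). ∎

## 3. The vector tower theorems

Consider a directive sequence of morphisms $\sigma_n:A_{n+1}^*\to A_n^*$, $n\ge0$, and write $\sigma_{[k,n)}=\sigma_k\cdots\sigma_{n-1}$. The sequence is *everywhere growing* if $\min_{a\in A_n}|\sigma_{[0,n)}(a)|\to\infty$. The *level subshift* $X_k$ consists of the points of $A_k^{\mathbb Z}$ each of whose factors occurs in some $\sigma_{[k,n)}(a)$ with $n>k$ and $a\in A_n$. The sequence *generates* $X_0$.

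We recall why $X_k=\sigma_k(X_{k+1})$. The inclusion $\supseteq$ is clear. If $y\in X_k$, then $y_{-r}\cdots y_r$ occurs in $\sigma_k(u_r)$ for some word $u_r=\sigma_{[k+1,n)}(a)$. Index $u_r$ so that the letter whose image contains $y_1$ has index 1. As $r\to\infty$, the index ranges exhaust $\mathbb Z$. Along a subsequence, the $u_r$ converge to some $x\in X_{k+1}$ and the offset $j$ of $y_1$ in that letter's image is constant. Then $y=T^j\sigma_k^{\mathbb Z}x$.

Let $M(\rho)=(|\rho(a)|_b)_{b,a}$ be the incidence matrix of a morphism $\rho$. We use the following terms from [1].

* A *vector tower* is a sequence $\mathbf v_n\in\mathbb R_{\ge0}^{A_n}$ with $\mathbf v_n=M(\sigma_n)\mathbf v_{n+1}$.
* A *measure tower* is a sequence $\mu_n\in\mathcal M(X_n)$ with $\mu_n=(\sigma_n)_*\mu_{n+1}$.
* A morphism $\rho$ is *recognizable in $X$* if $(x,k)\mapsto T^k\rho^{\mathbb Z}x$ is injective on the pairs with $x\in X$ and $0\le k<|\rho(x_1)|$.

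**Theorem 2.** *Let $(\sigma_n)$ be everywhere growing.*

(a) *Restriction to letters is a linear bijection from measure towers to vector towers. Its inverse is given by*
$$\mu_k=\lim_{n\to\infty}f_{k,n},\qquad f_{k,n}=\sum_{a\in A_n}\mathbf v_n(a)\,c_{\sigma_{[k,n)}(a)}.\tag{5}$$

(b) *The map $\mathfrak m:(\mathbf v_n)\mapsto\mu_0$ from vector towers to $\mathcal M(X_0)$ is surjective.*

(c) *If every $\sigma_n$ is recognizable in $X_{n+1}$, then $\mathfrak m$ is bijective.*

Parts (a) and (c) are Proposition 1.1 and Theorem 1.4 of [1]. Part (b) is the S-adic case of the main theorem of [3].

**Lemma B.** *Let $\rho:A^*\to B^*$ be a morphism, $X\subseteq A^{\mathbb Z}$ a subshift, and $\lambda\in\mathcal M(X)$.*

(i) *For every morphism $\rho':B^*\to C^*$ we have $(\rho'\rho)_*\lambda=\rho'_*\rho_*\lambda$.*

(ii) *For every $w\in B^+$,*
$$0\le(\rho_*\lambda)(w)-\sum_{a\in A}\lambda(a)\,|\rho(a)|_w\le(|w|-1)\sum_{a\in A}\lambda(a).$$

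(iii) *If $\rho$ is recognizable in $X$, then $\lambda(F)=(\rho_*\lambda)(\rho^{\mathbb Z}F)$ for every closed $F\subseteq X$. In particular, $\rho_*$ is injective on $\mathcal M(X)$.*

*Proof.* Statements (i) and (ii) are preserved by non-negative combinations and limits. By Lemma A(ii), it suffices to check them with $c_u$ in place of $\lambda$. Then (i) follows from (3). For (ii), an occurrence of $w$ in $\rho(u)$ that is not inside the image of one letter must start among the last $|w|-1$ positions of such an image.

For (iii) we check the usual Kakutani tower formula: for Borel $E\subseteq B^{\mathbb Z}$,
$$(\rho_*\lambda)(E)=\sum_{k\ge0}\lambda\{x\in X:\ k<|\rho(x_1)|,\ T^k\rho^{\mathbb Z}x\in E\}.\tag{6}$$
Both sides are finite measures in $E$, so it suffices to treat $E=\{y:y_{1-r}\cdots y_{1+r}=w\}$. For a pair $(x,k)$ counted on the right, the letters of $x$ whose images meet this window give a cover of $w$. The cover $(z,j)$ determines which letter of $z$ is $x_1$, namely the one whose image contains the middle letter of $w$. It also determines $k$. So it accounts for one value of $k$ and for exactly the points of $X$ in one translate of $[z]$. It therefore contributes $\lambda(z)$, and (6) reduces to (2).

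Now take $E=\rho^{\mathbb Z}F$, which is compact. By recognizability, only the pairs $(x,0)$ with $x\in F$ contribute to (6). ∎

*Proof of Theorem 2.* (a) Write $\|\cdot\|$ for the sum of coordinates. Every vector tower satisfies $\|\mathbf v_0\|=\sum_a\mathbf v_n(a)|\sigma_{[0,n)}(a)|$. Since the sequence is everywhere growing, $\|\mathbf v_n\|\to0$.

Start with a vector tower. For $b\in A_{n+1}$, counting only occurrences inside the blocks $\sigma_{[k,n)}(a)$ gives
$$c_{\sigma_{[k,n+1)}(b)}\ge\sum_{a\in A_n}|\sigma_n(b)|_a\,c_{\sigma_{[k,n)}(a)}.$$
So $f_{k,n}$ is non-decreasing in $n$. It equals $\mathbf v_k$ on letters, and its value on a word is at most its value on the first letter of that word. Hence the limit $\mu_k$ in (5) exists and equals $\mathbf v_k$ on letters.

By Lemma A(i), $\mu_k$ is an invariant measure. It vanishes on every word that occurs in no $\sigma_{[k,n)}(a)$, so it is carried by $X_k$. By (3) we have $(\sigma_k)_*f_{k+1,n}=f_{k,n}$, so $(\mu_k)$ is a measure tower.

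Conversely, start with a measure tower $(\mu_n)$, and let $\mathbf v_n$ be the restriction of $\mu_n$ to letters. Lemma B(ii) with $|w|=1$ shows that $(\mathbf v_n)$ is a vector tower. Lemma B(i) gives $\mu_k=(\sigma_{[k,n)})_*\mu_n$, so by Lemma B(ii),
$$0\le\mu_k(w)-f_{k,n}(w)\le(|w|-1)\|\mathbf v_n\|\longrightarrow0 .$$
Thus the two constructions are mutually inverse.

(b), (c) By Theorem 1, any $\mu_0\in\mathcal M(X_0)$ lifts, one level at a time, to a measure tower. Under the hypothesis of (c), each lift is unique by Lemma B(iii). Now apply (a). ∎

## 4. The zero-entropy examples and their exact threshold

Minimal zero-entropy subshifts with infinitely many ergodic measures were known before [1]; see Cyr and Kra [6]. The family in [1, §7] is defined as follows.

For $d\ge2$, fix an integer $\ell_d\ge2$. Let $\theta_d$ be any endomorphism of $\{1,\dots,d\}^*$ such that $\theta_d(i)$ contains $i$ exactly $\ell_d+1$ times and every other letter exactly once. Define $\tau_d:\{1,\dots,d+1\}^*\to\{1,\dots,d\}^*$ by
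$$\tau_d(i)=ii\quad(i\le d),\qquad\tau_d(d+1)=12\cdots d .$$
Let $X$ be generated by the directive sequence $\theta_2,\tau_2,\theta_3,\tau_3,\dots$. Theorem 7.4 of [1] says that if $\ell_d$ grows sufficiently fast, then $X$ is minimal, has zero entropy and has infinitely many ergodic probability measures.

**Theorem 3.** *The subshift $X$ is always minimal and of zero entropy. If*
$$\sum_{d\ge2}\frac{(3/2)^d}{\ell_d}<\infty,\tag{7}$$
*then its set of ergodic probability measures is countably infinite. Otherwise $X$ is uniquely ergodic.*

*Proof.* **Minimality and entropy.** All letter images have length at least 2, so the sequence is everywhere growing. Put $R_d=\theta_2\tau_2\cdots\theta_{d-1}\tau_{d-1}$. Each word of $X$ occurs in some $R_d(i)$, and hence in $R_d\theta_d(j)$ for every $j$. Every point of $X$ is a concatenation of the latter words, so $X$ is minimal.

Every point is also a concatenation of the $d$ words $R_d(i)$, each of length at least $2^{d-2}$. Hence
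$$|L_N(X)|\le \max_i|R_d(i)|\cdot d^{\,N2^{2-d}+2}.$$
The entropy is therefore at most $2^{2-d}\log d$ for every $d$, so it is zero.

**Recognizability of $\theta_d$.** The words $\theta_d(i)$ are distinct and have equal length. So it suffices to exclude a factorization $\theta_d(i)=pp'$ in which $p$ is a non-empty suffix of a letter image and $p'$ is a non-empty prefix of one.

Suppose that one of $p,p'$ contains $i$ at least twice. The letter image it comes from must then be $\theta_d(i)$, so this piece is both a proper prefix and a suffix of $\theta_d(i)$. Each of its letters thus occurs at least twice in $\theta_d(i)$, so the piece is a power of $i$.

Since $i$ occurs at least three times in $\theta_d(i)$, this applies to one of the pieces, by symmetry to $p$. Then $\theta_d(i)$ ends with $ii$, and $p'$ contains a letter other than $i$. So $p'$ also ends with $ii$. It is therefore a power of $i$, a contradiction.

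**Recognizability of $\tau_d$.** A point of the relevant level subshift is a concatenation of words $\theta_{d+1}(j)$. Its $\tau_d$-image contains both 1 and 2 arbitrarily far to the left, and hence descents (factors $ji$ with $j>i$) arbitrarily far to the left. No $\tau_d(i)$ contains a descent, so every descent is a cut in every parsing. To the right of a cut the parsing is forced, because the first two letters of $\tau_d(i)$ determine $i$.

**The cone of measures.** By Theorem 2(c), $\mathcal M(X)$ is linearly isomorphic to the cone of sequences $\mathbf v_d\in\mathbb R^d_{\ge0}$, $d\ge2$, with $\mathbf v_d=M(\theta_d\tau_d)\mathbf v_{d+1}$. Put
$$r_d=\mathbf v_d\prod_{2\le k<d}2\ell_k,\qquad q_d=\frac32\Big(1+\frac d{\ell_d}\Big),\qquad Q_d=\prod_{2\le k<d}q_k .$$
The compatibility condition becomes
$$r_d(i)-r_{d+1}(i)=\frac1{\ell_d}\sum_{j=1}^d r_{d+1}(j)+\frac{q_d}3\,r_{d+1}(d+1)\qquad(1\le i\le d).\tag{8}$$
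The right side is non-negative and independent of $i$. Hence $r_d(i)=t_i+s_d$, where $t_i=\lim_d r_d(i)\ge0$ and $s_d\downarrow0$. Substituting this into (8) and multiplying by $Q_d$ gives the equivalent equation
$$Q_ds_d-Q_{d+1}s_{d+1}=b_d(t),\qquad\text{where}\quad b_d(t)=\frac{Q_d}{\ell_d}\sum_{j=1}^d t_j+\frac{Q_{d+1}}3\,t_{d+1}.$$
Therefore
$$Q_ds_d=t_0+\sum_{k\ge d}b_k(t),\qquad\text{where}\quad t_0=\lim_dQ_ds_d\ge0 .$$

Conversely, take any non-negative sequence $t=(t_0,t_1,\dots)$ with $\sum_db_d(t)<\infty$. The last formula defines numbers $s_d\ge0$, which tend to 0 because $Q_d\to\infty$. Then $r_d(i)=t_i+s_d$ solves (8). We obtain a linear isomorphism of cones
$$\mathcal M(X)\ \cong\ \Big\{t=(t_0,t_1,\dots)\ge0:\ \sum_{d\ge2}b_d(t)<\infty\Big\}.$$

The ergodic probability measures correspond to the extreme rays of this cone. If $\sum Q_d/\ell_d=\infty$, then $t_i=0$ for all $i\ge1$, so the cone is a single ray. If $\sum Q_d/\ell_d<\infty$, the cone contains every coordinate ray. These are exactly its extreme rays, since decreasing a coordinate towards zero keeps a point in the cone.

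It remains to compare $\sum Q_d/\ell_d$ with (7). Since $Q_d\ge(3/2)^{d-2}$, convergence of $\sum Q_d/\ell_d$ implies (7). Conversely, (7) implies $\sum d/\ell_d<\infty$. Then $Q_d=O((3/2)^d)$, and $\sum Q_d/\ell_d$ converges. ∎

## References

[1] N. Bédaride, A. Hilion, M. Lustig, *Measure transfer and S-adic developments for subshifts*, arXiv:2211.11235. Numbering follows the arXiv text.

[2] N. Bédaride, A. Hilion, M. Lustig, *The measure transfer for subshifts induced by a morphism of free monoids*, arXiv:2211.11234.

[3] N. Bédaride, A. Hilion, M. Lustig, *Graph towers, laminations and their invariant measures*, J. London Math. Soc. 101 (2020); arXiv:1503.08000.

[4] T. Bousch, *Quasimorphismes sur le monoïde libre, et substitutions dans les mesures invariantes*, Ann. Inst. Fourier 67 (2017), 2651–2678.

[5] S. Bezuglyi, J. Kwiatkowski, K. Medynets, B. Solomyak, *Invariant measures on stationary Bratteli diagrams*, Ergodic Theory Dynam. Systems 30 (2010), 973–1007.

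[6] V. Cyr, B. Kra, *Realizing ergodic properties in zero entropy subshifts*, arXiv:1902.08645.

[7] P. Walters, *An Introduction to Ergodic Theory*, Graduate Texts in Mathematics 79, Springer, 1982.
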